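\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SL}{SL}

\title{The Brauer group of K\"ahler torus quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

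\begin{document}

\maketitle

\begin{abstract}
\noindent Gabber's theorem $\Br X=\Br'X$ does not extend from projective varieties to compact K\"ahler varieties. We give counterexamples with isolated quotient singularities in every dimension $n\geq 3$ and every algebraic dimension less than $n$, as well as locally factorial ones with a single singular point.
\end{abstract}

\section{Introduction}\label{SecIntro}

Azumaya algebras on a compact complex space $X$, taken up to Morita equivalence, form the {\em Brauer group} $\Br X$. There is a canonical injection
\[
\Br X \hookrightarrow \Br'X := H^2(X,\cO_X^*)_{\mathrm{tors}}
\]
into the {\em cohomological Brauer group}. Whether it is onto is the analytic form of a question of Grothendieck \cite{Gro}; see \cite{HS,Sch}.

If $X$ is projective, the answer is yes, whatever the singularities of $X$. This is Gabber's theorem (see \cite{dJ} or \cite[Section 4.2]{CTS}) combined with the usual comparison theorems. Beyond the projective case, equality was proved for complex tori by Elencwajg and Narasimhan \cite{EN}, for K3 surfaces by Huybrechts and Schr\"oer \cite{HS}, and for further surfaces, Hopf manifolds and complex Lie groups by Schr\"oer \cite{Sch}. The standard counterexample for schemes \cite{EHKV} is not separated, so it has no counterpart among Hausdorff spaces.

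The subject of this note is whether ``projective'' may be replaced by ``compact K\"ahler'' in Gabber's theorem. It may not, even if the singularities are very mild. To our knowledge, the following are the first compact K\"ahler counterexamples.

\begin{theorem}\label{ThmMain}
Let $n\geq 3$. Each of the following classes contains a normal compact K\"ahler variety $X$ with $\Br X\neq \Br'X$:
\begin{enumerate}[label=(\roman*)]
\item Kummer varieties $T/\{\pm1\}$, where $T$ is a complex torus of dimension $n$ and of any prescribed algebraic dimension $0\leq a\leq n-1$;
\item varieties of dimension $n$ with exactly one singular point, of type $\C^n/\{\pm1\}$;
\item varieties of dimension $8n$ with exactly one singular point, a quotient singularity whose analytic local ring is factorial.
\end{enumerate}
Moreover, if $X$ is the Kummer variety of a very general torus of dimension $n$, then $\Br X=0$, while $\Br'X$ contains $(\Q/\Z)^{n(2n-1)}$.
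\end{theorem}

The range of $a$ in (i) is optimal, since $a=n$ forces $T$ to be projective. Abelian varieties are dense among complex tori, so the last assertion shows that the equality $\Br=\Br'$ holds on a dense subset of the family of $n$-dimensional Kummer varieties and fails on its very general member.

We use two arguments. For (i), we let $T$ be an extension of a torus by an elliptic curve $E$, and show that all vector bundles on $X$ are trivial on the rational curve $E/\{\pm 1\}$ (Theorem \ref{ThmElliptic}). The main tool is the determinant of cohomology along the elliptic fibres. Studying bundles on non-algebraic elliptic fibrations through their jumping fibres goes back to Braam and Hurtubise \cite{BH}, and Verbitsky \cite{Ver2} found a related rigidity in dimension $\geq 3$ for non-K\"ahler fibrations.

For the other assertions, we take a torus $T$ with no Hodge classes in degrees $2$ and $4$, and a finite group $G$ acting on it. By an argument of Voisin \cite{Voi} based on the work of Bando and Siu \cite{BS} (see also \cite{Ver1}), reflexive sheaves on $T$ are built from flat line bundles. We show that one unresolved point of $T/G$ then suffices to bound the order of the Azumaya classes pulled back to $T$ (Theorem \ref{ThmGeneral}).

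\begin{remark*}
All our examples are singular, and we do not settle the question for compact K\"ahler {\em manifolds}. The singular points are essential to both arguments: the tangent bundle of a manifold is non-trivial on every rational curve, and the classes that we use on Kummer varieties become Azumaya on the resolution (Remark \ref{RmkResolution}).
\end{remark*}

\vskip3mm

{\bf Structure of the paper.} Section \ref{SecNotation} collects conventions. Section \ref{SecElliptic} treats elliptically fibred tori. Section \ref{SecGeneral} treats tori without Hodge classes and ends with the proof of Theorem \ref{ThmMain}. The appendix contains Voisin's argument, in the generality required in Section \ref{SecGeneral}.

\section{Notation}\label{SecNotation}

A {\em variety} is a reduced and irreducible complex space. Vector bundles and maps are holomorphic. The {\em algebraic dimension} of a compact variety is the transcendence degree of its field of meromorphic functions. For K\"ahler spaces we refer to \cite{Var}. We only need that the quotient of a compact K\"ahler manifold by a finite group is K\"ahler \cite{Var}, and that a blow-up of a compact K\"ahler space is K\"ahler \cite{Fuj}. ``Very general'' means outside a countable union of nowhere dense real-analytic subsets of the parameter space.

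For a complex torus $T$, we write $\Hdg^{2p}(T)=H^{2p}(T,\Q)\cap H^{p,p}(T)$. The group $\Pic^0T$ consists of the line bundles defined by unitary characters of $H_1(T,\Z)$, and a non-trivial $L\in\Pic^0T$ has no cohomology. The fibre of a vector bundle $F$ at a point $x$ is $F(x)$.

We identify $\Q/\Z$ with the group of roots of unity by $x\mapsto \exp(2\pi i x)$. For a compact variety $X$, the Kummer sequences give an exact sequence
\begin{equation}\label{EqKummer}
0\to \Pic X\otimes\Q/\Z \to H^2(X,\Q/\Z)\to \Br'X\to 0,
\end{equation}
and we let $e:H^2(X,\Q)\to \Br'X$ be the resulting map. An Azumaya algebra $\cA$ of degree $r$ defines a $\mathrm{PGL}_r$-torsor. Its boundary class $\delta(\cA)\in H^2(X,\mu_r)$ maps to the Brauer class of $\cA$.

We will use the following observation several times.

\begin{remark}\label{RmkConstant}
Let $U$ be a variety on which all holomorphic functions are constant, and let $\cA$ be an Azumaya algebra on $U$ that is trivial as a vector bundle. Then $\cA\cong M_r(\cO_U)$ as an algebra. Indeed, its structure constants in a global basis are complex numbers, so $\cA\cong\cO_U\otimes_\C\cA(x)$ for any $x\in U$.
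\end{remark}

\section{Brauer groups of elliptically fibred Kummer varieties}\label{SecElliptic}

Consider an extension of complex tori
\[
0\to E\to T\xrightarrow{\ \pi\ } B\to 0,
\]
where $E$ is an elliptic curve. We write $T_b=\pi^{-1}(b)$, and $\pi_*:H^i(T,\Q)\to H^{i-2}(B,\Q)$ for integration along the fibres. Let
\[
q:T\to X=T/\{\pm1\},\qquad \nu:\PP^1\cong E/\{\pm1\}\to X
\]
be the natural maps. We are going to impose the condition
\begin{equation}\label{EqCondition}
\pi_*\Hdg^2(T)=0\quad\text{and}\quad \pi_*\Hdg^4(T)=0.
\end{equation}
Its first half says that every line bundle on $T$ has degree $0$ on the fibres of $\pi$.

\begin{theorem}\label{ThmElliptic}
If \eqref{EqCondition} holds, then:
\begin{enumerate}[label=(\alph*)]
\item $\nu^*V$ is trivial for every vector bundle $V$ on $X$;
\item the group $\Br'X/\Br X$ surjects onto $\Q/\Z$.
\end{enumerate}
For any $E$ and any $B$ of dimension at least $2$, condition \eqref{EqCondition} holds for a very general extension of $B$ by $E$.
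\end{theorem}

Here we parametrize extensions as follows. Write $E=\C/\Lambda_E$ and $B=V_B/\Lambda_B$. To an antilinear form $t:V_B\to\C$, that is, to an element of $H^{0,1}(B)$, we attach the torus
\[
T^t=(\C\oplus V_B)\big/\{(\lambda+t(\mu),\mu):\lambda\in\Lambda_E,\ \mu\in\Lambda_B\}.
\]

\subsection{Proof of Theorem \ref{ThmElliptic}}

\begin{lemma}\label{LemExtension}
For very general $t$, we have $\pi_*\Hdg^{2p}(T^t)=0$ for all $1\leq p\leq\dim B$.
\end{lemma}

\begin{proof}
We identify $H_1(T^t,\Z)$ with $\Lambda_E\oplus\Lambda_B$. Then $H^*(T^t,\Q)=H^*(E,\Q)\otimes H^*(B,\Q)$, and $\pi_*$ does not depend on $t$. Let $z\in H^1(E,\C)=\Hom(\Lambda_E,\C)$ be the inclusion, and put $\theta=z+t$. We have
\[
H^{1,0}(T^t)=\C\theta\oplus H^{1,0}(B).
\]
Fix a rational class $c$ of degree $2p$ with $\pi_*c\neq0$. There are countably many such classes, so it is enough to show that the $t$ for which $c$ is a Hodge class lie in a proper affine subspace of $H^{0,1}(B)$. Write
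\[
c=c_0+z\wedge u+\bar z\wedge v+z\wedge\bar z\wedge w,\qquad c_0,u,v,w\in H^*(B,\C).
\]
The class $w$ is a non-zero multiple of $\pi_*c$. Substitute $z=\theta-t$ and $\bar z=\bar\theta-\bar t$. The coefficient of $\theta\wedge\bar\theta$ is then $w$, and the coefficient of $\theta$ is $u-\bar t\wedge w$. If $c$ has type $(p,p)$ on $T^t$, these two classes have types $(p-1,p-1)$ and $(p-1,p)$ on $B$. Hence
\[
\bar t\wedge w=u^{p,p-1}.
\]
The right-hand side is independent of $t$. The left-hand side is a linear function of $\bar t\in H^{1,0}(B)$, which is not identically zero because $w\neq0$ and $p-1<\dim B$.
\end{proof}

The next lemma says that a vector bundle on $T$ has no jumping fibres at all.

\begin{lemma}\label{LemAcyclic}
Assume \eqref{EqCondition}, and let $F$ be a vector bundle on $T$. There exists $L\in\Pic^0T$ such that
\[
H^0(T_b,F\otimes L)=H^1(T_b,F\otimes L)=0\quad\text{for every } b\in B.
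\]
\end{lemma}

\begin{proof}
By \eqref{EqCondition}, the bundle $F$ has degree $0$ on the fibres. So $\chi(T_b,F\otimes L)=0$ for all $b\in B$ and $L\in\Pic^0T$.

We first find an $L$ that works for one value of $b$. Let $r$ be the rank of $F$. Extending unitary characters of $H_1(E,\Z)$, choose $L_0,\dots,L_r\in\Pic^0T$ whose restrictions to $E$, and hence to every fibre, are pairwise non-isomorphic. Let $I\subset F$ be the image of the evaluation map
\[
\varphi:\bigoplus_{i=0}^r\pi^*\pi_*(F\otimes L_i)\otimes L_i^{-1}\to F.
\]
We choose $b$ so general that:
\begin{itemize}
\item the formation of each $\pi_*(F\otimes L_i)$ commutes with base change at $b$;
\item $I$ is locally free along $T_b$;
\item $I$ is a subbundle of $F$ at some point of $T_b$.
\end{itemize}
The second requirement can be met because the torsion-free sheaf $I$ is locally free outside an analytic subset of codimension $\geq2$, which cannot dominate $B$. The restriction of $\varphi$ to $T_b$ is then the evaluation map
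\[
\varphi_b:P=\bigoplus_{i=0}^rH^0(T_b,F\otimes L_i)\otimes L_i^{-1}|_{T_b}\to F|_{T_b},
\]
and its image is isomorphic to $I|_{T_b}$. The degree of this image is that of the line bundle $\det I$ on $T_b$, namely $0$. So $\ker\varphi_b$ is a subbundle of degree $0$ in $P$, which is polystable of degree $0$. If it were non-zero, it would contain a copy of some $L_i^{-1}|_{T_b}$. This is impossible, since composition with $\varphi_b$ is a bijection
\[
\Hom(L_i^{-1}|_{T_b},P)\to\Hom(L_i^{-1}|_{T_b},F|_{T_b})=H^0(T_b,F\otimes L_i).
\]
Thus $\varphi_b$ is injective, and $P$ has rank at most $r$. One of the $r+1$ spaces $H^0(T_b,F\otimes L_i)$ must vanish, and we let $L$ be the corresponding $L_i$.

We now pass to all fibres. Locally on $B$, the complex $R\pi_*(F\otimes L)$ is represented, compatibly with base change, by a map between two free sheaves of the same rank placed in degrees $0$ and $1$. The determinants of these maps glue to a section $s$ of the line bundle
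\[
D=\big(\det R\pi_*(F\otimes L)\big)^{-1}
\]
(see \cite{KM}). It vanishes exactly at the points $b$ where $F\otimes L$ has cohomology on $T_b$. By the previous paragraph, $s\neq 0$. The relative tangent bundle of $\pi$ is trivial and $c_1(L)=0$, so the Grothendieck--Riemann--Roch formula for maps of compact complex manifolds \cite{OTT} gives
\[
c_1(D)=-\pi_*\ch_2(F)\quad\text{in } H^{1,1}(B).
\]
This is zero by \eqref{EqCondition}, as $\ch_2(F)$ is a Hodge class. A non-zero effective divisor on a compact K\"ahler manifold has non-zero class, so $s$ vanishes nowhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmElliptic}]
The last assertion is Lemma \ref{LemExtension} for $p=1,2$.

(a). Write $\nu^*V=\bigoplus_j\cO_{\PP^1}(a_j)$. Then $(q^*V)|_E$ is a direct sum of line bundles of degrees $2a_j$. By Lemma \ref{LemAcyclic}, applied to $F=q^*V$ and $b=0$, each of them has no cohomology after a twist of degree $0$. Hence all the $a_j$ vanish.

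(b). Consider the pullback
\[
\nu^*:H^2(X,\Q/\Z)\to H^2(\PP^1,\Q/\Z)=\Q/\Z.
\]
By (a) it kills $\Pic X\otimes\Q/\Z$, so by \eqref{EqKummer} it induces a homomorphism $\rho:\Br'X\to\Q/\Z$.

The involution $-1$ acts trivially on $H^2(T,\Q)$, so $H^2(X,\Q)=H^2(T,\Q)$. This space surjects onto $H^2(E,\Q)=H^2(\PP^1,\Q)$. It follows that $\rho\circ e$, and therefore $\rho$, is surjective.

Finally, let $\cA$ be an Azumaya algebra on $X$. By (a) and Remark \ref{RmkConstant}, $\nu^*\cA$ is a matrix algebra over $\cO_{\PP^1}$. Hence $\nu^*\delta(\cA)=\delta(\nu^*\cA)=0$, and $\rho$ vanishes on $\Br X$.
\end{proof}

\section{Brauer groups of quotients of general tori}\label{SecGeneral}

In this section $T$ is a complex torus of dimension at least $3$ such that
\begin{equation}\label{EqNoHodge}
\Hdg^2(T)=\Hdg^4(T)=0.
\end{equation}
We let $G$ be a finite group of automorphisms of $T$ fixing the origin, with $H^1(T,\cO_T)^G=0$. We write $m=|G|$ and $q:T\to Y=T/G$.

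\begin{theorem}\label{ThmGeneral}
Let $f:X\to Y$ be a map from a compact variety, which is an isomorphism over the complement of a finite set not containing $q(0)$.
\begin{enumerate}[label=(\alph*)]
\item If $\beta\in H^2(Y,\Q)$ and $e(f^*\beta)\in\Br X$, then $m^2q^*\beta\in H^2(T,\Z)$.
\item The group $\Br'X/\Br X$ contains $(\Q/\Z)^k$, where $k=\dim H^2(T,\Q)^G\geq1$.
\item If $G=\{\pm1\}$, then every vector bundle on $Y$ is trivial, and $\Br Y=0$.
\end{enumerate}
\end{theorem}

We call a vector bundle on $T$ {\em homogeneous} if it is an iterated extension of elements of $\Pic^0T$, and {\em unipotent} if it is an iterated extension of copies of $\cO_T$. The analytic input is the following statement, proved in the appendix.

\begin{proposition}[after Voisin]\label{PropVoisin}
Under \eqref{EqNoHodge}, every reflexive coherent sheaf on $T$ is a homogeneous vector bundle.
\end{proposition}

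We combine it with a lemma on equivariant bundles. If $L\in(\Pic^0T)^G$, then for each $g\in G$ there is a unique isomorphism $g^*L\cong L$ that is the identity on $L(0)$. By uniqueness, these form a $G$-linearization, with which we always equip $L$.

\begin{lemma}\label{LemEquivariant}
Let $F$ be a $G$-equivariant homogeneous bundle on $T$ such that $G$ acts trivially on $F(0)$. Then $F$ is equivariantly isomorphic to a direct sum of elements of $(\Pic^0T)^G$. Moreover, the pullback of $F$ along the multiplication map $[m]:T\to T$ is a trivial vector bundle.
\end{lemma}

\begin{proof}
There are no non-zero homomorphisms or extensions between distinct elements of $\Pic^0T$. This gives the classical decomposition (cf.\ \cite{Mat})
\[
F=\bigoplus_{L\in\Pic^0T}F_L,\qquad F_L\otimes L^{-1}\text{ unipotent},
\]
and shows that the subbundles $F_L$ are uniquely determined. So $G$ permutes them according to its action on $\Pic^0T$. It fixes each subspace $F_L(0)\subset F(0)$, hence $F_L\neq0$ only if $L$ is $G$-invariant. For such an $L$, the bundle $N=F_L\otimes L^{-1}$ is unipotent and equivariant, with trivial action on $N(0)$.

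We prove by induction on the rank $r$ that such a bundle $N$ is equivariantly isomorphic to $\cO_T^r$. Choose a filtration $0=N_0\subset\dots\subset N_r=N$ with quotients $\cO_T$. If $s$ is a non-zero section of $N$ and $i$ is minimal with $s\in H^0(T,N_i)$, then $s$ maps to a non-zero constant in $N_i/N_{i-1}$. Thus $H^0(T,N)\to N(0)$ is injective, and $G$ acts trivially on $H^0(T,N)$. In particular $N_1\cong\cO_T$ is generated by an invariant section. By induction $N/N_1\cong\cO_T^{r-1}$ equivariantly, so the class of the extension
\[
0\to\cO_T\to N\to\cO_T^{r-1}\to0
\]
lies in $(H^1(T,\cO_T)^G)^{r-1}=0$. Hence $N$ has a basis of global sections, and these are invariant.

For the last assertion, the endomorphism $\sum_{g\in G}g$ of the torus $\Pic^0T$ has zero differential, because $H^1(T,\cO_T)^G=0$. It is therefore zero, and so $m$ kills $(\Pic^0T)^G$. We conclude since $[m]^*L\cong L^{\otimes m}$ for $L\in\Pic^0T$.
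\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGeneral}]
(a). Let $\cA$ be an Azumaya algebra on $X$ with class $e(f^*\beta)$. Let $U\subset T$ be the preimage of the open set over which $f$ is an isomorphism, and let $h=f^{-1}\circ q:U\to X$. The set $U$ contains $0$ and has finite complement. The sheaf
\[
F=(q^*f_*\cA)^{\vee\vee}
\]
is coherent, reflexive and $G$-equivariant, and $F|_U=h^*\cA$. By Proposition \ref{PropVoisin}, it is a homogeneous bundle. Near $0$ it is the pullback of a vector bundle on $Y$, so $G$ acts trivially on $F(0)$. By Lemma \ref{LemEquivariant}, $[m]^*F$ is trivial.

Let $U'=[m]^{-1}(U)$. Holomorphic functions on $U'$ are constant by Hartogs' theorem, so $[m]^*h^*\cA$ is a matrix algebra by Remark \ref{RmkConstant}. As $[m]^*$ is multiplication by $m^2$ on $H^2(T,\Q)$, this means that
\begin{equation}\label{EqVanishing}
e(m^2q^*\beta)|_{U'}=0\quad\text{in }H^2(U',\cO^*).
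\end{equation}
For a point $x\in T$, the exponential sequence gives an exact sequence of local cohomology groups
\[
H^2_x(T,\cO_T)\to H^2_x(T,\cO_T^*)\to H^3_x(T,\Z),
\]
whose outer terms vanish because $\dim T\geq3$. Hence $H^2(T,\cO^*)\to H^2(U',\cO^*)$ is injective, and \eqref{EqVanishing} yields $e(m^2q^*\beta)=0$ on $T$. By the exponential sequence again, $m^2q^*\beta$ has the same image in $H^2(T,\cO_T)$ as some integral class $\gamma$. The difference $m^2q^*\beta-\gamma$ lies in $\Hdg^2(T)=0$.

(b). The map $q^*$ identifies $H^2(Y,\Q)$ with $H^2(T,\Q)^G$. This space is non-zero, since $H^2(T,\R)^G$ contains the average of a K\"ahler class. The kernel of
\[
e\circ f^*:H^2(Y,\Q)\to\Br'X/\Br X
\]
contains the image of $H^2(Y,\Z)$, and is finitely generated by (a). It is thus a lattice of full rank, and the image is isomorphic to $(\Q/\Z)^k$.

(c). Let $V$ be a vector bundle on $Y$. The involution acts trivially on the fibres of $q^*V$ at all points of $T[2]$. By Proposition \ref{PropVoisin} and Lemma \ref{LemEquivariant}, $q^*V$ is equivariantly a sum of line bundles $L\in(\Pic^0T)[2]$.

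Write $T=\C^n/\Lambda$. Such an $L$ is the quotient of $\C^n\times\C$ by the action $\lambda\cdot(x,\xi)=(x+\lambda,\chi(\lambda)\xi)$ for a character $\chi:\Lambda\to\{\pm1\}$, and its linearization is induced by $(x,\xi)\mapsto(-x,\xi)$. The involution therefore acts on the fibre at $\lambda/2$ by $\chi(\lambda)$. So only $\chi=1$ can occur, and $q^*V$ is equivariantly trivial. Hence $V=(q_*q^*V)^G$ is trivial, and $\Br Y=0$ by Remark \ref{RmkConstant}.
\end{proof}

\begin{remark}\label{RmkResolution}
Let $Y=T/\{\pm1\}$ for an arbitrary complex torus $T$, and let $f:\widetilde Y\to Y$ be the resolution obtained by blowing up all the singular points. Then $e(f^*\beta)\in\Br\widetilde Y$ for every $\beta\in H^2(Y,\Q)$. Indeed, choose $d\geq 1$ with $d^2q^*\beta$ integral, and let $T'$ be the blow-up of $T$ along $T[2d]$. Multiplication by $d$ induces a finite surjective map of manifolds $T'\to\widetilde Y$, which is flat and kills $e(f^*\beta)$. The direct image of a twisted line bundle on $T'$ is a twisted vector bundle on $\widetilde Y$, and its endomorphisms form the required Azumaya algebra.
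\end{remark}

The following standard lemma provides tori satisfying \eqref{EqNoHodge}.

\begin{lemma}\label{LemPowers}
Let $A$ be a very general complex torus of dimension $n$. Then $\Hdg^{2p}(A^l)=0$ for all $l\geq1$ and $0<p<n$.
\end{lemma}

\begin{proof}
Let $W=H^1(A,\Q)$. The complex structures $J$ on $W_\R$ with a given orientation form a single orbit of $\SL(W_\R)$ in $\mathfrak{sl}(W_\R)$, which is a connected real-analytic manifold. A class $c\in\bigwedge^{2p}(W^{\oplus l})$ is a Hodge class for $J$ if and only if $J$, acting as a derivation, kills it. This condition defines either a nowhere dense real-analytic subset or the whole orbit. In the second case $c$ is killed by the span of the orbit, which is all of the simple Lie algebra $\mathfrak{sl}(W_\R)$. Then $c$ is fixed by $\SL(W_\C)$. But a scalar $\zeta\in\mu_{2n}$ acts on $c$ by $\zeta^{2p}$, so $c=0$. There are only countably many classes $c$ to consider.
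\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Every variety below is obtained from a finite quotient of a torus by resolving some of its isolated singular points by blow-ups. So it is normal, compact and K\"ahler. Let $A$ be a very general torus of dimension $n\geq3$. By Lemma \ref{LemPowers}, all powers of $A$ satisfy \eqref{EqNoHodge}. The last assertion of the theorem is Theorem \ref{ThmGeneral}(b) and (c) for $T=A$, $G=\{\pm1\}$ and $X=Y$, where $k=\binom{2n}{2}$.

\noindent (i). For $a=0$ we take $T=A$, which has no divisors. Let $a\geq1$. Starting from an abelian variety of dimension $a$, take a very general extension by an elliptic curve $n-a$ times in succession, and let $T$ be the result.

None of these steps changes the algebraic dimension. Indeed, by Lemma \ref{LemExtension} with $p=1$, the polar divisor of a meromorphic function on the extension has degree $0$ on the elliptic fibres, so it misses the general fibre. The function is then constant on the general fibre, and descends to the base. Thus $T$ and $T/\{\pm1\}$ have algebraic dimension $a$. In the last step the base has dimension $n-1\geq2$, so Theorem \ref{ThmElliptic} applies.

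\noindent (ii). Apply Theorem \ref{ThmGeneral}(b) to the blow-up of $A/\{\pm1\}$ at all singular points other than $q(0)$.

\noindent (iii). Let $G$ be the binary icosahedral group, a perfect subgroup of order $120$ of the units of Hamilton's quaternions. Its $\Z$-span $M$, the ring of icosians, is a free abelian group of rank $8$ on which $G$ acts by left multiplication. Put $T=M\otimes_\Z A\cong A^8$. For $g\neq1$, the element $g-1$ acts injectively on $M$, hence as an isogeny on $T$. Therefore $G$ acts freely outside a finite subset of $T$, and $H^1(T,\cO_T)^G=0$. Let $X$ be obtained from $T/G$ by resolving all singular points other than $q(0)$. By Theorem \ref{ThmGeneral}(b), $\Br X\neq\Br'X$.

The local ring of $X$ at its singular point is $R^G$, where $R=\cO_{T,0}$, and it is factorial by the usual descent argument, which we recall. We have $R^*=\C^*\times(1+\mathfrak m_R)$ with the second factor uniquely divisible, so $H^1(G,R^*)=\Hom(G,\C^*)=0$. Hence every $G$-invariant divisor of the factorial ring $R$ has a $G$-invariant equation. Since $R$ is unramified over $R^G$ in codimension one, every divisor of $R^G$ is principal.
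\end{proof}

\appendix

\section{Reflexive sheaves on tori without Hodge classes}\label{App}

Proposition \ref{PropVoisin} is essentially contained in \cite{Voi}. The tori considered there have no proper subvarieties of positive dimension, whereas we need the statement for $A^8$. We therefore repeat the argument, which only requires the absence of subvarieties of small codimension.

We use two facts about a compact K\"ahler manifold $(Z,\omega)$. First, the rational Chern classes of a coherent sheaf on $Z$ are Hodge classes (see \cite{Voi}). The second is the following consequence of the existence of Hermite--Einstein metrics on stable reflexive sheaves.

\begin{theorem}[Bando--Siu \cite{BS}]\label{ThmBS}
An $\omega$-stable reflexive sheaf on $Z$ whose rational Chern classes $c_1$ and $c_2$ vanish is locally free, and is defined by a unitary representation of $\pi_1(Z)$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{PropVoisin}]
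We argue by induction on the rank of the reflexive sheaf $F\neq0$. Let $L\subset F$ be the saturation of a non-zero coherent subsheaf of minimal rank. It is reflexive, and it is stable since it has no non-zero subsheaf of smaller rank. By \eqref{EqNoHodge} and Theorem \ref{ThmBS}, it is defined by a unitary representation of the abelian group $\pi_1(T)$. By minimality it has rank one, so $L\in\Pic^0T$.

The quotient $Q=F/L$ is torsion-free, and $Q'=Q^{\vee\vee}$ is a homogeneous bundle by induction. The support of $S=Q'/Q$ has codimension at least $2$. A subvariety of codimension exactly $2$ would have a non-zero class in $\Hdg^4(T)$, so the codimension is at least $3$. The sheaves $\mathcal{E}xt^i(S,L)$ thus vanish for $i\leq2$. Hence $\Ext^2(S,L)=0$, and the restriction map
\[
\Ext^1(Q',L)\to\Ext^1(Q,L)
\]
is surjective. So $F$ embeds in an extension $F'$ of $Q'$ by $L$, with $F'/F\cong S$. The sheaf $F'$ is a homogeneous bundle. Since $F$ and $F'$ are reflexive and agree outside a subset of codimension at least $2$, they are equal.
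\end{proof}

\end{document}
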